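\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\p}{\varphi}
\newcommand{\til}[1]{\ensuremath{\widetilde{#1}}}
\newcommand{\St}{\mathop{\mathrm{St}}\nolimits}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[The isomorphism problem for finite power semigroups]{Stabilizers and the isomorphism problem for finite power semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct two non-isomorphic semigroups of order $61$ whose power semigroups are isomorphic. This gives a negative answer to the finite case of a problem posed by Tamura and Shafer in 1967. In the other direction, we prove that every finite aperiodic monoid, for example every finite $\mathscr J$-trivial or $\mathscr R$-trivial monoid, is determined by its power semigroup.
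\end{abstract}
\maketitle

\section{Introduction}

In 1967, Tamura and Shafer~\cite{TS} began the systematic study of the semigroup $P(S)$ formed by the non-empty subsets of a semigroup $S$ under setwise multiplication. The question that has driven the subject since then is whether $P(S)\cong P(T)$ forces $S\cong T$. It is known as the Tamura--Shafer problem, and Schein's name is also attached to it~\cite{Lyapin}. The singletons form a copy of $S$ inside $P(S)$, but an isomorphism of power semigroups is not required to respect inclusion, and so it need not preserve them.

Mogiljanskaja~\cite{Mog} showed in 1973 that the answer is negative for infinite semigroups. For finite semigroups the problem has, as far as we know, remained open; see~\cite{Tringali} for its history. The evidence has been on the positive side. A class of semigroups is called \emph{globally determined} if any two of its members with isomorphic power semigroups are isomorphic. Groups are globally determined, since a group $G$ is the group of units of $P(G)$. So are finite simple semigroups~\cite{GI}, completely $0$-simple semigroups~\cite{Tamura}, semilattices~\cite{Kobayashi}, Clifford semigroups~\cite{GZ}, bands~\cite{GZS} and cancellative commutative semigroups~\cite{Tringali}.

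The main result of this paper is that finite semigroups are not globally determined. Theorem~\ref{t:main} exhibits semigroups $S$ and $T$ of order $61$ that are neither isomorphic nor anti-isomorphic, although $P(S)\cong P(T)$. In both of them, every product of three elements is zero. Moreover, there is no bound on the number of pairwise non-isomorphic finite semigroups that can share a power semigroup (Corollary~\ref{c:many}).

Our second result shows that the phenomenon disappears when an identity is adjoined to these examples. A finite monoid is aperiodic if it has no non-trivial subgroup. We prove in Theorem~\ref{t:aperiodic} that if $M$ is a finite aperiodic monoid and $N$ is any semigroup with $P(M)\cong P(N)$, then $M\cong N$. No regularity or cancellation is assumed. The theorem applies to all finite $\mathscr J$-trivial and $\mathscr R$-trivial monoids, such as $0$-Hecke monoids, and to the monoid of order-preserving maps of a finite chain. We do not decide whether all finite monoids, or all finite commutative semigroups, are globally determined.

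The use of stabilizers in the second theorem is suggested by the work of Margolis and Steinberg on projective modules for monoid algebras~\cite{MS}. They sort the elements of a finite monoid according to the idempotents that fix them, and they read off from the stabilizer of an element a single idempotent that governs its class. The isomorphism they need is then forced by comparing the sizes of the pieces. We apply a similar method, though none of their theorems, to the action of a power monoid on subsets. For a group acting on a set $\Omega$, it shows that the action on subsets depends only on the transformation module $\mathbb Q\Omega$, and so information is lost. For an aperiodic monoid acting on itself, it shows that enough idempotents of the power monoid can be recognized to recover the multiplication.

Several other ingredients are not new. For groups, the count just mentioned is Burnside's method of marks~\cite{Burnside}, and we claim no originality for Proposition~\ref{p:power.sets}. Non-isomorphic actions with isomorphic transformation modules are classical, cf.~\cite{Gassmann}, and we use a standard pair of actions of the Klein four-group. The analogue of the Tamura--Shafer problem for unary algebras, which include group actions, was studied in~\cite{Drapal,HJ}. Two-element sets containing the identity were used to extract a bijection from an isomorphism of power monoids by Tringali and Yan~\cite{TY}. The new point in the counterexample is the passage from actions to semigroups. A product of subsets is a union of smaller products, so a direct encoding of an action in a semigroup tends to reveal the union operation, and with it the original action. We arrange that whenever a union of two non-empty subsets of $\Omega$ occurs in a product, the two subsets are also recorded separately in the same product.

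Section~2 collects background, and Section~3 contains the counting arguments with stabilizers. The counterexamples are constructed in Section~4. The last section, which does not depend on Section~4, treats aperiodic monoids.

\section{Preliminaries}

\subsection{Finite monoids}
The facts in this subsection can be found in~\cite[Appendix~A]{qtheor} and~\cite[Chapter~1]{repbook}. A submonoid of a monoid $M$ is required to contain the identity of $M$. A \emph{subgroup} is any subsemigroup that is a group, and its identity may be any idempotent.

Let $M$ be a finite monoid. If $xy=1$ in $M$, then $x$ and $y$ are units. Each $x\in M$ has exactly one idempotent among its positive powers, written $x^\omega$. The set $E(M)$ of idempotents is partially ordered by putting $e\leq f$ if $ef=e=fe$.

Two elements are $\mathscr R$-, $\mathscr L$- or $\mathscr J$-equivalent when they generate the same right, left or two-sided ideal, respectively. Finite monoids are \emph{stable}: if $xy\mathrel{\mathscr J}x$, then $xy\mathrel{\mathscr R}x$, and if $xy\mathrel{\mathscr J}y$, then $xy\mathrel{\mathscr L}y$. We allow the empty set as a left or right ideal.

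The monoid $M$ is \emph{aperiodic} if each of its subgroups has one element. In this case $x^\omega x=x^\omega$ for all $x\in M$, and two elements that are both $\mathscr R$-equivalent and $\mathscr L$-equivalent are equal.

\subsection{Power semigroups}
We write $2^\Omega$ for the set of all subsets of a set $\Omega$. The \emph{power semigroup} of a semigroup $S$ is $P(S)=2^S\setminus\{\emptyset\}$ with the product
\[XY=\{xy\mid x\in X,\ y\in Y\}.\]
Including the empty set would merely adjoin a zero, which has no effect on the isomorphism problem.

If $M$ is a monoid, then
\[P_1(M)=\{X\subseteq M\mid 1\in X\}\]
is a submonoid of $P(M)$. Its idempotents are the submonoids of $M$. Note that $X\cup Y\subseteq XY$ for all $X,Y\in P_1(M)$.

\subsection{Transformation modules}
Let $G$ be a finite group acting on the left of a finite set $\Omega$. The \emph{transformation module} $\mathbb Q\Omega$ is the $\mathbb QG$-module with basis $\Omega$. It is determined up to isomorphism by its character, whose value at $g$ is the number of fixed points of $g$. If $H$ is a subgroup of $G$, then the subspace $(\mathbb Q\Omega)^H$ of $H$-invariant vectors has the orbit sums as a basis. Thus $\dim(\mathbb Q\Omega)^H$ is the number of orbits of $H$ on $\Omega$.

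\section{Stabilizers of subsets}

Let $M$ be a finite monoid acting on the left of a finite set $\Omega$. Then $P(M)$ acts on $2^\Omega$ by $BY=\{by\mid b\in B,\ y\in Y\}$. For $Y\subseteq\Omega$, put
\[\St(Y)=\{B\in P(M)\mid BY=Y\},\qquad \lambda(Y)=\{m\in M\mid mY\subseteq Y\}.\]
The set $\lambda(Y)$ is a submonoid of $M$, and hence an idempotent of $P_1(M)$. It controls the stabilizer $\St(Y)$ in the following sense.

\begin{Prop}\label{p:stabilizer}
Let $Y\subseteq\Omega$ and put $k=|\lambda(Y)|$. Then
\[P_1(\lambda(Y))\subseteq\St(Y)\subseteq P(\lambda(Y)),\]
and so $2^{k-1}\leq|\St(Y)|\leq 2^k-1$. The upper bound is attained if and only if $mY=Y$ for all $m\in\lambda(Y)$.
\end{Prop}
\begin{proof}
We have $BY\subseteq Y$ if and only if $B\subseteq\lambda(Y)$, and we have $Y\subseteq BY$ whenever $1\in B$. This gives both inclusions. Since $BY$ is the union of the sets $bY$ with $b\in B$, every non-empty subset of $\lambda(Y)$ fixes $Y$ if and only if every one-element subset does.
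\end{proof}

In particular, two subsets of $\Omega$ are fixed by the same idempotents of $P_1(M)$ exactly when $\lambda$ takes the same value on them. The fibers of $\lambda$ thus play the part that the $\til{\mathscr L}$- and $\til{\mathscr R}$-classes play in~\cite{MS}.

For subsets of a monoid, $\St$ and $\lambda$ will always refer to the action of the monoid on itself by left multiplication.

\begin{Cor}\label{c:invariants}
Let $M$ and $N$ be finite monoids, let $\p\colon P(M)\to P(N)$ be an isomorphism and let $X\in P(M)$.
\begin{enumerate}
\item $|\lambda(\p(X))|=|\lambda(X)|$.
\item $X$ is a subgroup of $M$ if and only if $\p(X)$ is a subgroup of $N$.
\end{enumerate}
\end{Cor}
\begin{proof}
The isomorphism $\p$ maps $\St(X)$ onto $\St(\p(X))$. By Proposition~\ref{p:stabilizer}, the integer $|\lambda(X)|$ is the number of binary digits of $|\St(X)|$. This proves (1).

We claim that $X$ is a subgroup if and only if the following three conditions hold: $XX=X$; $mX\subseteq X$ implies $mX=X$; and $Xm\subseteq X$ implies $Xm=X$. If they hold, then $X$ is a semigroup with $xX=X=Xx$ for all $x\in X$, and so it is a group. Conversely, let $X$ be a group with identity $e$. Then $XX=X$. If $mX\subseteq X$, then $me\in X$ and so $mX=(me)X=X$. The third condition is dual.

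The first condition is clearly preserved by $\p$ and $\p^{-1}$. The second says that $|\St(X)|=2^{|\lambda(X)|}-1$, by Proposition~\ref{p:stabilizer}, and so it is preserved by (1). The third is preserved by duality.
\end{proof}

For a group, the sizes of the fibers of $\lambda$ can be computed from the transformation module, and they determine the action on subsets.

\begin{Prop}\label{p:power.sets}
Let $G$ be a finite group and let $\Omega,\Omega'$ be finite $G$-sets with $\mathbb Q\Omega\cong\mathbb Q\Omega'$. Then there is a bijection $\psi\colon 2^\Omega\to 2^{\Omega'}$ such that $\psi(\emptyset)=\emptyset$ and $\psi(gY)=g\psi(Y)$ for all $g\in G$ and $Y\subseteq\Omega$.
\end{Prop}
\begin{proof}
Here $\lambda(Y)$ is the ordinary stabilizer of $Y$ in $G$. For a subgroup $H$, let $c_\Omega(H)$ be the number of subsets $Y\subseteq\Omega$ with $\lambda(Y)=H$. A subset is fixed by $H$ if and only if it is a union of $H$-orbits, and therefore
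\[\sum_{H\leq K\leq G}c_\Omega(K)=2^{\dim(\mathbb Q\Omega)^H}.\]
The right hand side is unchanged when $\Omega$ is replaced by $\Omega'$. Downward induction on $H$ now gives $c_\Omega(H)=c_{\Omega'}(H)$ for every subgroup $H$.

An orbit isomorphic to $G/H$ has exactly $[N_G(H):H]$ points with stabilizer $H$, and any other orbit has none. Hence $2^\Omega$ and $2^{\Omega'}$ have the same number of orbits of each isomorphism type, and so there is a $G$-equivariant bijection $\psi$ between them. Both $\psi(\emptyset)$ and $\emptyset$ are fixed points of $G$ in $2^{\Omega'}$. If they differ, then we compose $\psi$ with the transposition that exchanges them, which is equivariant.
\end{proof}

\section{Nilpotent semigroups with isomorphic power semigroups}

We associate a nilpotent semigroup to a group action. Its power semigroup will depend only on the transformation module, whereas the semigroup itself will retain more information.

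\subsection{The construction}
Let $G$ be a finite group, $A$ a non-empty subset of $G$ and $\Omega$ a non-empty finite $G$-set. Form the disjoint unions
\begin{gather*}
D=A\sqcup\Omega,\qquad Q=(A\times A)\sqcup(\Omega\times\Omega)\sqcup(\Omega\times A),\\
S(A,\Omega)=D\sqcup Q\sqcup\{0\}.
\end{gather*}
We denote the multiplication of $S(A,\Omega)$ by $\circ$, reserving juxtaposition for the action of $G$. For $a,b\in A$ and $x,y\in\Omega$, put
\begin{equation}\label{eq:product}
a\circ b=(a,b),\quad x\circ y=(x,y),\quad x\circ a=(x,a),\quad a\circ x=(ax,a).
\end{equation}
Every product with a factor outside $D$ is defined to be $0$. A product of two elements never lies in $D$, so both bracketings of a product of three elements give $0$. Thus $S(A,\Omega)$ is a semigroup.

Consider a quadruple $t=(B,Y,C,Z)$ with $B,C\subseteq A$ and $Y,Z\subseteq\Omega$, where any of the four sets may be empty. For $a\in A$, define
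\begin{equation}\label{eq:fiber}
F_a(t)=\begin{cases}
Y\cup aZ, & \text{if}\ a\in B\cap C\\
aZ, & \text{if}\ a\in B\setminus C\\
Y, & \text{if}\ a\in C\setminus B\\
\emptyset, & \text{if}\ a\notin B\cup C
\end{cases}
\end{equation}
and put
\begin{equation}\label{eq:pi}
\pi(t)=(B\times C)\cup(Y\times Z)\cup\bigcup_{a\in A}\bigl(F_a(t)\times\{a\}\bigr)\subseteq Q.
\end{equation}

\begin{Prop}\label{p:set.product}
Let $U,V$ be non-empty subsets of $S(A,\Omega)$ and put $t=(U\cap A,\,U\cap\Omega,\,V\cap A,\,V\cap\Omega)$. Then
\[U\circ V=\begin{cases}\pi(t), & \text{if}\ U\subseteq D\ \text{and}\ V\subseteq D\\ \pi(t)\cup\{0\}, & \text{else.}\end{cases}\]
\end{Prop}
\begin{proof}
A product $u\circ v$ is non-zero exactly when $u,v\in D$. As $U$ and $V$ are non-empty, $0\in U\circ V$ if and only if one of them is not contained in $D$. Write $t=(B,Y,C,Z)$. By \eqref{eq:product}, the non-zero products make up the sets $B\circ C=B\times C$, $Y\circ Z=Y\times Z$, $Y\circ C=Y\times C$ and $B\circ Z=\bigcup_{a\in B}(aZ\times\{a\})$. Their union is $\pi(t)$.
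\end{proof}

Now let $\Omega'$ be a second finite $G$-set with $\mathbb Q\Omega\cong\mathbb Q\Omega'$. We write $D'$, $Q'$, $F'_a$ and $\pi'$ for the objects attached to $(A,\Omega')$. Fix a bijection $\psi\colon 2^\Omega\to2^{\Omega'}$ as in Proposition~\ref{p:power.sets}, and for $t=(B,Y,C,Z)$ put
\[t^\psi=(B,\psi(Y),C,\psi(Z)).\]
The map $\psi$ need not preserve the union in the first line of \eqref{eq:fiber}. The next proposition shows that this does no harm.

\begin{Prop}\label{p:chi}
There is a bijection $\chi\colon 2^Q\to2^{Q'}$ such that $\chi(\emptyset)=\emptyset$ and $\chi(\pi(t))=\pi'(t^\psi)$ for every quadruple $t$.
\end{Prop}
\begin{proof}
We first show that $\pi'(t^\psi)$ depends only on the set $\pi(t)$, and not on $t=(B,Y,C,Z)$. By \eqref{eq:pi}, the set $\pi(t)$ determines $B\times C$, $Y\times Z$ and each $F_a(t)$. It also determines $B\cap C$, because $a\in B\cap C$ if and only if $(a,a)\in\pi(t)$. We must recover $\psi(Y)\times\psi(Z)$ and each $F'_a(t^\psi)$ from these data.

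Suppose that $a\notin B\cap C$. Then one of the last three lines of \eqref{eq:fiber} applies. Since $\psi(aZ)=a\psi(Z)$ and $\psi(\emptyset)=\emptyset$, in each case we have
\begin{equation}\label{eq:transport}
F'_a(t^\psi)=\psi(F_a(t)).
\end{equation}

For the remaining sets there are two cases, and $\pi(t)$ tells us which one occurs. If $Y\times Z=\emptyset$, then $Y$ or $Z$ is empty. Hence $\psi(Y)\times\psi(Z)=\emptyset$ and $\psi(Y\cup aZ)=\psi(Y)\cup a\psi(Z)$, so that \eqref{eq:transport} also holds for $a\in B\cap C$. If $Y\times Z\neq\emptyset$, then $Y$ and $Z$ are the two projections of $Y\times Z$. Hence $\pi(t)$ determines $\psi(Y)$ and $\psi(Z)$. It therefore determines $\psi(Y)\times\psi(Z)$, as well as $F'_a(t^\psi)=\psi(Y)\cup a\psi(Z)$ for $a\in B\cap C$.

Thus $\pi(t)\mapsto\pi'(t^\psi)$ is a well-defined map from the image of $\pi$ to the image of $\pi'$. The same argument for $\psi^{-1}$ provides an inverse, so this map is a bijection. Taking all four entries of $t$ to be empty shows that it sends $\emptyset$ to $\emptyset$. Finally, $|\Omega|=|\Omega'|$, so the finite sets $2^Q$ and $2^{Q'}$ have the same size. The bijection therefore extends to a bijection $\chi\colon2^Q\to2^{Q'}$.
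\end{proof}

\begin{Thm}\label{t:power.iso}
Let $G$ be a finite group and $A$ a non-empty subset of $G$. If $\Omega$ and $\Omega'$ are non-empty finite $G$-sets with $\mathbb Q\Omega\cong\mathbb Q\Omega'$, then
\[P(S(A,\Omega))\cong P(S(A,\Omega')).\]
\end{Thm}
\begin{proof}
With $\psi$ and $\chi$ as above, define
\[\p(U)=(U\cap A)\cup\psi(U\cap\Omega)\cup\chi(U\cap Q)\cup(U\cap\{0\})\]
for $U\subseteq S(A,\Omega)$. This is a bijection onto the set of subsets of $S(A,\Omega')$, since it is given by a bijection on the subsets of each of the four parts. Both $\psi$ and $\chi$ fix the empty set. Hence $\p$ restricts to a bijection between the non-empty subsets, and $U\subseteq D$ if and only if $\p(U)\subseteq D'$.

Let $U,V$ be non-empty and let $t$ be the quadruple attached to them in Proposition~\ref{p:set.product}. The quadruple attached to $\p(U),\p(V)$ is then $t^\psi$. If $U,V\subseteq D$, then Propositions~\ref{p:set.product} and~\ref{p:chi} give
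\[\p(U\circ V)=\chi(\pi(t))=\pi'(t^\psi)=\p(U)\circ\p(V).\]
Otherwise, they give
\[\p(U\circ V)=\chi(\pi(t))\cup\{0\}=\pi'(t^\psi)\cup\{0\}=\p(U)\circ\p(V).\]
Thus $\p$ is an isomorphism.
\end{proof}

\subsection{The Klein four-group}
To tell the semigroups apart, we use the following invariant. For a semigroup $S$, let $\Gamma(S)$ be the graph whose vertices are the elements that are not products of two elements, with two distinct vertices adjacent if they commute. Isomorphic or anti-isomorphic semigroups have isomorphic graphs.

\begin{Prop}\label{p:graph}
Suppose that $A=\{a,b\}$ has two elements, and let $r$ be the number of points of $\Omega$ fixed by both $a$ and $b$. Then $\Gamma(S(A,\Omega))$ has exactly $\binom r2$ cycles of length four.
\end{Prop}
\begin{proof}
The vertex set is $D$. By \eqref{eq:product}, distinct elements of $A$ do not commute, and neither do distinct elements of $\Omega$. An element $c\in A$ commutes with $x\in\Omega$ if and only if $cx=x$. A cycle of length four therefore consists of $a$, $b$ and two of their common fixed points, and each pair of common fixed points gives one such cycle.
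\end{proof}

We can now answer the question of Tamura and Shafer for finite semigroups.

\begin{Thm}\label{t:main}
There are semigroups $S$ and $T$ of order $61$, neither isomorphic nor anti-isomorphic, such that $P(S)\cong P(T)$.
\end{Thm}
\begin{proof}
Let $G=\{1,a,b,ab\}$ be the Klein four-group and put $A=\{a,b\}$. Let $\Omega$ and $\Omega'$ be the set $\{1,\ldots,6\}$ with the following actions.
\[\begin{array}{c|ccc}
 & a & b & ab\\ \hline
\Omega & (1\,2)(3\,4) & (1\,3)(2\,4) & (1\,4)(2\,3)\\
\Omega' & (1\,2)(3\,4) & (1\,2)(5\,6) & (3\,4)(5\,6)
\end{array}\]
In both actions, each non-identity element has two fixed points. The characters therefore agree, and so $\mathbb Q\Omega\cong\mathbb Q\Omega'$.

Put $S=S(A,\Omega)$ and $T=S(A,\Omega')$. Each has $8+(4+36+12)+1=61$ elements, and $P(S)\cong P(T)$ by Theorem~\ref{t:power.iso}. The elements $a$ and $b$ have two common fixed points in $\Omega$ and none in $\Omega'$. By Proposition~\ref{p:graph}, the graph $\Gamma(S)$ has a cycle of length four and $\Gamma(T)$ does not.
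\end{proof}

\begin{Cor}\label{c:many}
For each $k\geq1$, there are $k+1$ semigroups of order $36k^2+18k+7$, no two of them isomorphic or anti-isomorphic, whose power semigroups are all isomorphic.
\end{Cor}
\begin{proof}
Keep the notation of the previous proof. For $0\leq j\leq k$, let $\Omega_j$ be the disjoint union of $j$ copies of $\Omega$ and $k-j$ copies of $\Omega'$. The semigroup $S(A,\Omega_j)$ has the stated order. The modules $\mathbb Q\Omega_j$ are all isomorphic, so Theorem~\ref{t:power.iso} applies. The graph $\Gamma(S(A,\Omega_j))$ has $\binom{2j}{2}$ cycles of length four, and these numbers are distinct.
\end{proof}

\section{Power semigroups of aperiodic monoids}

Throughout this section, $M$ is a finite aperiodic monoid of order $n$, $N$ is a semigroup and $\p\colon P(M)\to P(N)$ is an isomorphism. We show that the restriction of $\p$ to $P_1(M)$ is induced by a bijection from $M$ to $N$, and then that this bijection is a homomorphism.

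\subsection{Subsets containing the identity}
The counts of Section~3 give the first constraints on $N$ and $\p$.

\begin{Prop}\label{p:basic}
The semigroup $N$ is an aperiodic monoid of order $n$, and $\p(P_1(M))=P_1(N)$. Moreover, $\p$ restricts to a bijection from the submonoids of $M$ to those of $N$, and this bijection preserves cardinality.
\end{Prop}
\begin{proof}
Since $|P(N)|=2^n-1$, we have $|N|=n$. The set $\p(\{1\})$ is the identity of $P(N)$. Multiplying it by singletons shows that each of its elements is an identity of $N$, so $N$ is a monoid. If $XY=\{1\}$ in $P(M)$, then $X$ and $Y$ consist of units, and so $X=Y=\{1\}$. Thus $P(M)$ has trivial group of units. The same is then true of $P(N)$, and hence of $N$.

If $BM=M$, then $B$ contains a unit, and so $1\in B$. It follows that $\St(M)=P_1(M)$. Put $X=\p(M)$, so that $\St(X)=\p(P_1(M))$ has $2^{n-1}$ elements. As $\lambda(M)=M$, Corollary~\ref{c:invariants} gives $\lambda(X)=N$. By Proposition~\ref{p:stabilizer} we have $P_1(N)\subseteq\St(X)$, and comparing sizes yields $P_1(N)=\p(P_1(M))$.

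Submonoids are the idempotents of $P_1(M)$ and $P_1(N)$, so they correspond under $\p$. A submonoid $H$ satisfies $\lambda(H)=H$, whence $|\p(H)|=|H|$ by Corollary~\ref{c:invariants}.

In a monoid with trivial group of units, the two-element submonoids are the sets $\{1,e\}$ with $e\neq1$ an idempotent. Therefore $|E(M)|=|E(N)|$. The monoid $M$ has exactly $|E(M)|$ subgroups, and $N$ has the same number of subgroups by Corollary~\ref{c:invariants}. The sets $\{e\}$ with $e\in E(N)$ thus account for all subgroups of $N$, and so $N$ is aperiodic.
\end{proof}

Next we identify some idempotents whose action is by union. Call a submonoid $H$ of $M$ \emph{left absorbing} if $HX=H\cup X$ for all $X\in P_1(M)$, and \emph{right absorbing} if $XH=X\cup H$ for all $X\in P_1(M)$. We use the same terms in $N$. If $I$ is a right ideal and $X\in P_1(M)$, then $IX=I$. Hence $I\cup\{1\}$ is left absorbing. Dually, adjoining $1$ to a left ideal gives a right absorbing submonoid.

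\begin{Prop}\label{p:absorbing}
If $H$ is a left (respectively, right) absorbing submonoid of $M$, then $\p(H)$ is a left (respectively, right) absorbing submonoid of $N$.
\end{Prop}
\begin{proof}
Let $H$ be any submonoid of $M$. Each $X\in P_1(M)$ with $HX=X$ contains $H$, so there are at most $2^{n-|H|}$ such sets $X$. We claim that equality holds exactly when $H$ is left absorbing. If $H$ is left absorbing, then it fixes every set containing $H$, and equality holds. Conversely, if equality holds, then $H$ fixes every set containing $H$, and so
\[H\cup X\subseteq HX\subseteq H(H\cup X)=H\cup X\]
for all $X\in P_1(M)$. This proves the claim.

The same criterion is valid in $N$. By Proposition~\ref{p:basic}, the isomorphism $\p$ preserves both $n-|H|$ and the number of sets in $P_1(M)$ fixed by $H$. The left-hand statement follows, and the right-hand one is dual.
\end{proof}

\begin{Prop}\label{p:bijection}
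There is a bijection $\tau\colon M\to N$ with $\tau(1)=1$ such that $\p(X)=\{\tau(x)\mid x\in X\}$ for all $X\in P_1(M)$.
\end{Prop}
\begin{proof}
Fix $z\in M\setminus\{1\}$ and put
\[I=MzM,\qquad I_1=\{x\in I\mid z\notin xM\},\qquad I_2=\{x\in I\mid z\notin Mx\}.\]
Then $I_1$ is a right ideal, $I_2$ is a left ideal, and neither contains $z$. If $x\in I\setminus(I_1\cup I_2)$, then $x\mathrel{\mathscr J}z$ and $z\in xM\cap Mx$. Stability gives $x\mathrel{\mathscr R}z$ and $x\mathrel{\mathscr L}z$, and so $x=z$ by aperiodicity. Thus $I_1\cup I_2=I\setminus\{z\}$.

Let $H$, $H_1$ and $H_2$ be obtained by adjoining $1$ to $I$, $I_1$ and $I_2$, respectively. Then $H$ and $H_1$ are left absorbing and $H_2$ is right absorbing. For $X\in P_1(M)$ we have
\[HX=X\cup I,\qquad H_1XH_2=X\cup(I\setminus\{z\}),\]
and so $z\in X$ if and only if $HX=H_1XH_2$. Applying $\p$ and using Propositions~\ref{p:basic} and~\ref{p:absorbing}, we find that $z\in X$ if and only if
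\[\p(X)\cup\p(H)=\p(X)\cup\p(H_1)\cup\p(H_2).\]
Let $W_z\subseteq N\setminus\{1\}$ be the symmetric difference of $\p(H)$ and $\p(H_1)\cup\p(H_2)$. We have shown that
\begin{equation}\label{eq:membership}
z\in X\iff W_z\subseteq\p(X)
\end{equation}
for all $X\in P_1(M)$.

The left hand side of \eqref{eq:membership} holds for $2^{n-2}$ sets $X$. Since $\p(X)$ runs through $P_1(N)$, the right hand side holds for $2^{n-1-|W_z|}$ sets $X$. Hence $W_z$ has a single element, which we call $\tau(z)$. Taking $X=\{1,z\}$ in \eqref{eq:membership}, for $z$ and for any other $z'\neq1$, shows that $\tau(z)\neq\tau(z')$. With $\tau(1)=1$, we obtain an injection $\tau\colon M\to N$, which is a bijection because $|M|=|N|$. Now \eqref{eq:membership} is the required description of $\p(X)$.
\end{proof}

\subsection{Recovering the multiplication}
Use $\tau$ to identify the underlying sets of $M$ and $N$, and write $*$ for the multiplication of $N$. We then have two aperiodic monoid structures on one set, with the same identity, and $\p(X)=X$ whenever $1\in X$. In particular,
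\begin{equation}\label{eq:same}
XY=X*Y\qquad\text{for all}\ X,Y\in P_1(M).
\end{equation}
This equation does not distinguish $xy=x$ from $xy=y$. To do so, we use the stabilizers of idempotents.

\begin{Lemma}\label{l:idempotents}
The two multiplications have the following features in common.
\begin{enumerate}
\item They have the same idempotents.
\item For each $x$, the element $x^\omega$ is the same for both.
\item If $e$ is an idempotent, then $xe=e$ if and only if $x*e=e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In either monoid, $x$ is an idempotent if and only if $\{1,x\}$ is. Thus (1) follows from \eqref{eq:same}. In either monoid, the submonoid generated by $x$ is the $n$th power of $\{1,x\}$, and so it is the same set for both by \eqref{eq:same}. If $x\neq1$, then $x^\omega$ is the only idempotent other than $1$ in this set. Together with (1), this proves (2).

Let $e$ be an idempotent. By Corollary~\ref{c:invariants}, $\p(\{e\})$ is a subgroup of $N$. Since $N$ is aperiodic, $\p(\{e\})=\{\sigma(e)\}$ for some idempotent $\sigma(e)$. The map $\sigma$ is injective, and so by (1) it is a permutation of $E(N)$. Now $xe=e$ if and only if $\{1,x\}\{e\}=\{e\}$. Applying $\p$ to this equation, and to its dual, gives
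\begin{equation}\label{eq:sigma}
\begin{split}
xe=e&\iff x*\sigma(e)=\sigma(e),\\
ex=e&\iff\sigma(e)*x=\sigma(e).
\end{split}
\end{equation}
Taking $x=e$ shows that $\sigma(e)\leq e$ in the partial order on $E(N)$, for every $e$. If $\sigma$ has order $r$, then $e=\sigma^r(e)\leq\sigma(e)\leq e$. Hence $\sigma$ is the identity, and (3) follows from \eqref{eq:sigma}.
\end{proof}

\begin{Thm}\label{t:aperiodic}
Let $M$ be a finite aperiodic monoid and $N$ a semigroup. If $P(M)\cong P(N)$, then $M\cong N$. More precisely, each isomorphism $P(M)\to P(N)$ agrees on $P_1(M)$ with the map induced by an isomorphism $M\to N$.
\end{Thm}
\begin{proof}
With the identification above, we must show that $xy=x*y$ for all $x,y$. We may assume that $x,y\neq1$, and then neither product is $1$. Applying \eqref{eq:same} to $\{1,x\}$ and $\{1,y\}$ gives
\[\{x,y,xy\}=\{x,y,x*y\}.\]
Suppose that $xy\neq x*y$. Then both products lie in $\{x,y\}$. Thus $x\neq y$, one product is $x$ and the other is $y$. The conclusions of Lemma~\ref{l:idempotents} are symmetric in the two aperiodic multiplications, so we may assume that $xy=y$ and $x*y=x$.

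Let $e=y^\omega$, which is a positive power of $y$ for both multiplications. From $xy=y$ we get $xe=e$, and so $x*e=e$ by Lemma~\ref{l:idempotents}. From $x*y=x$ we get $x*e=x$. Therefore $x=e$. But then
\[y=xy=y^\omega y=y^\omega=x,\]
a contradiction. Thus $\tau$ is an isomorphism, and the last assertion follows from Proposition~\ref{p:bijection}.
\end{proof}

Write $S^1$ for the monoid obtained by adjoining a new identity to a semigroup $S$. An isomorphism $S^1\to T^1$ restricts to an isomorphism $S\to T$. We therefore have the following consequence, which applies in particular to the semigroups of Theorem~\ref{t:main}.

\begin{Cor}
Let $S$ be a finite semigroup whose subgroups are trivial, and let $T$ be any semigroup. Then $P(S^1)\cong P(T^1)$ if and only if $S\cong T$.
\end{Cor}

\end{document}
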